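\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{{\mathbb R}}
\newcommand{\s}{\sigma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rev}{\operatorname{rev}}

\title{Triangle moves on real morsifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fomin, Pylyavskyy, Shustin and Thurston conjectured that triangle moves bring the divide of any real morsification into scannable form. We prove this for every real plane curve singularity each of whose branches either has a non-real tangent or is real of type $y^p=x^{p+1}$. For these singularities we also show that the divide is unique up to triangle moves. The conjecture for other branches is not settled here.
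\end{abstract}

\maketitle

\section{Introduction}

A real plane curve singularity usually has many real morsifications, and their divides can look quite different. This article compares them by triangle moves, which push a strand across a double point. We turn a divide into a pair of positive braids, on which triangle moves and isotopies realize braid relations and elementary conjugations. The main result comes first, and the definitions follow it.

\begin{theorem}\label{main}
Let $C$ be a reduced real plane curve singularity of multiplicity $m$. Suppose that every branch of $C$ either has a non-real tangent, or is real and of topological type $y^p=x^{p+1}$ for some $p\geq1$. Then:
\begin{enumerate}
\item the divides of any two real morsifications of $C$ are related by triangle moves;
\item each of them is related by triangle moves to a scannable divide on $m$ strands.
\end{enumerate}
\end{theorem}

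The case $p=1$ is a smooth real branch. The number of branches and their orders of contact are arbitrary, and so are the Puiseux pairs of the branches with non-real tangent. In particular, the theorem covers every singularity without real tangents.

A divide which triangle moves can make scannable is called \emph{malleable}. Fomin, Pylyavskyy, Shustin and Thurston conjecture that the divides of all real morsifications are malleable \cite[Conjecture~14.10]{FPST}, and they raise the triangle equivalence of morsifications as a problem. Theorem~\ref{main} settles both matters for the stated class, but falls short of the full conjecture. Our proof depends on the absence of inflection points, which fails for a branch such as $y^2=x^5$.

The class contains irreducible singularities of every multiplicity.

\begin{corollary}
The divide of every real morsification of $y^p=x^{p+1}$ is related by triangle moves to the Lissajous divide $(T_p(u),T_{p+1}(u))$, where $T_n$ is the Chebyshev polynomial of degree $n$.
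\end{corollary}

For some complex topological types it contains all real forms.

\begin{corollary}
Suppose that the branches of a complex singularity have pairwise distinct tangents, and that each has a type $y^p=x^{p+1}$, $p\geq1$. Then the divide of every real morsification of every real form is malleable. This applies in particular to ordinary multiple points.
\end{corollary}

Real morsifications were constructed by A'Campo \cite{AC} and Gusein-Zade \cite{GZ} when all branches are real, by Leviant and Shustin \cite{LS} in further cases, and by Portilla Cuadrado \cite{Po} in general. The evidence for the conjecture in \cite{FPST} consists of the examples known to its authors, whereas we start from an arbitrary morsification. If all branches are smooth and real, the divide is a wiring diagram and malleability is immediate.

Malleability is a standing hypothesis in the passage from topology to quiver mutation in \cite{FPST}. It is also assumed in the recent theorem of Casals \cite{Ca} that the mutation class of the quiver determines the integral monodromy module. For the singularities of Theorem~\ref{main}, this hypothesis always holds.

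Our strategy is borrowed from the work of Baader and L\"onne on secondary braid groups \cite{BL}. They prove invariance under braid relations and elementary conjugations. They then conclude with Garside's theory \cite{Gar,EM} and an observation of Orevkov: in the presence of a half twist, these two operations connect conjugate positive braids. We need a version of this observation for pairs of braids, which is proved in Section~6.

Two further ideas have earlier sources. The winding argument of Section~3 is of the kind used by Viro \cite{Vi} to relate real curves to their complex halves. The expansion of Section~4 resembles the expansion of pseudocircles in \cite{FORSV}.

\medskip

We now fix the definitions. A \emph{real morsification} of $C$ is a real nodal deformation $C_t=\{f_t=0\}$ such that, for $t>0$, all critical points of $f_t$ are real and non-degenerate, and those on the zero level are exactly the saddles. Its \emph{divide} $D$ is the real part of $C_t$ for small $t>0$, up to isotopy. We use only the following two properties, see \cite[Section~1]{LS}.

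\begin{description}
\item[nodes] Every singular point of $C_t$ is a transverse crossing of two real arcs.
\item[normalization] The normalization of $C_t$ consists of a disc for each real branch of $C$ and an annulus for each pair of conjugate branches. The real part of each disc is an interval, and that of each annulus is a core circle.
\end{description}

A point of $D$ with vertical tangent is a \emph{tip}. It is a \emph{cup} if $x$ has a local minimum there, and a \emph{cap} if $x$ has a local maximum. A divide is \emph{scannable} on $m$ strands if it is isotopic to a wiring diagram on $m$ horizontal strands, closed up at its far left and far right by some U-turns between neighbouring strands \cite{CP,FPST}.

We write $B_n$ for the braid group, $\Delta_n$ for its half twist, and regard $B_k\subset B_n$ as the subgroup on the first $k$ strands. The automorphism $g\mapsto\bar g$ inverts all generators, and $\rev$ reverses words.

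\begin{definition}
Let $c^+,c^-$ be positive words on $n^+,n^-$ strands, and let $k,l\leq\min(n^+,n^-)$. The \emph{double diagram} $D(c^+,c^-)$ is drawn as follows.

Place the wiring diagram of $c^+$ above the $x$-axis and that of $c^-$ below it, with the strands of both numbered away from the axis. Join the $i$-th upper strand to the $i$-th lower strand on the left for $i\leq k$, and on the right for $i\leq l$, by nested U-turns. The remaining ends run out to the boundary, where they arrive in a prescribed order. On the way, an upper and a lower end cross at most once, and there are no other crossings.
\end{definition}

The numbers $n^\pm,k,l$ and the two boundary orders will be determined by $C$, and we omit them from the notation. Double diagrams have two evident invariance properties.

\begin{description}
\item[braid relation] A braid relation in $c^+$ or $c^-$ is a triangle move or an isotopy. Positive words for the same braid are connected by such relations \cite{Gar}. So up to triangle moves, the diagram depends only on the two positive braids.
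\item[elementary conjugation] Sliding a crossing around the nested U-turns gives isotopies
\begin{align*}
D(\s_ic^+,c^-)&\cong D(c^+,\s_ic^-)\qquad (i<k),\\
D(c^+\s_i,c^-)&\cong D(c^+,c^-\s_i)\qquad (i<l).
\end{align*}
\end{description}

The corollaries follow quickly from the theorem.

\begin{proof}[Proof of Corollary~1]
The Lissajous curve is the divide of Gusein-Zade's morsification of $y^p=x^{p+1}$, see \cite{GZ}. Apply part (1) of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~2]
A branch with real tangent has the same tangent as its conjugate, so the two coincide. Thus every real form satisfies the hypothesis of Theorem~\ref{main}.
\end{proof}

After some examples in Section~2, we show in Section~3 that the divide is locally convex. Section~4 deforms it into a double diagram, Section~5 computes the two braids, and Section~6 completes the proof.

\section{Examples}

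For $y^3=x^4$ we have $n^+=1$, $n^-=2$ and $k=l=1$. The word $c^+$ is empty and $c^-=\s_1^3$. The double diagram has three nodes, two bigons and one triangle, and is a divide of type $E_6$.

The singularity $x^4-y^4=0$ has two real branches and a conjugate pair. It is morsified by a circle and two lines, which may cross inside or outside the circle. Here $n^+=3$, $n^-=1$ and $k=l=1$. The two divides are the double diagrams with
\[
c^+=\s_1\s_2\,\s_1\,\s_2\s_1\qquad\text{and}\qquad c^+=\s_1\s_2\,\s_2\s_1\,\s_2 .
\]
These words differ by one braid relation.

The singularity $(x^2+y^2)^2+x^5=0$ consists of two conjugate cusps with non-real tangents, so $n^\pm=k=l=2$. Its divides have five nodes, and the possible double diagrams are $D(\s_1^j,\s_1^{5-j})$. They are related by elementary conjugations. Note that $c^+$ or $c^-$ may well be trivial, so a half twist need not be visible in a given diagram.

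\section{Convexity of the branches}

From now on $C$ satisfies the hypothesis of Theorem~\ref{main}. Choose real coordinates such that the line $x=0$ is not tangent to $C$. After replacing $y$ by $y-Kx^2$ with $K$ large, the smooth real branches are strictly concave graphs. Every real branch then has a parametrization
\[
x=\pm u^p,\qquad y=ax+cu^{p+1}+\cdots,\qquad a,c\in\R,\quad c\neq0 .
\]

We fix a small $\varepsilon>0$, and then a much smaller $t>0$. The curve $C_t$ is an $m$-sheeted branched cover of the disc $|x|\leq\varepsilon$, and $D$ is its real part. Near $|x|=\varepsilon$ it is as close to $C$ as we wish, together with derivatives. By a tiny change of the coordinate $x$, we arrange that the tips and nodes of $D$ have pairwise distinct $x$-coordinates.

\begin{lemma}\label{convex}
The divide $D$ has no inflection points. All zeros of $dx$ on the normalization of $C_t$ are real and simple.
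\end{lemma}

\begin{proof}
Let $S$ be a component of the normalization and $S_\R$ its real part. Let $S^+$ be the closure of one of the two components of $S\setminus S_\R$. Since every singular point of $C_t$ is a crossing of real arcs, no point of $S\setminus S_\R$ maps to $\R^2$. So the vector
\[
V=(\Im x,\Im y)
\]
does not vanish there. For a real local parameter $u$ we have
\[
V(u+i\eta)=\eta\,(x'(u),y'(u))+O(\eta^3).
\]
Hence the direction of $V$ extends continuously to $S^+$, and along $S_\R$ it is the direction of $D$. It follows that the tangent of $D$ turns along $S_\R$ through the same angle as $V$ does along $S^+\cap\partial S$.

This bounds the number of real zeros of $dy-\lambda\,dx$ from below, for $\lambda\in\R$. The total number of zeros is the number of zeros of $dx$, plus the winding number of $dy/dx-\lambda$ along $\partial S$. We compare the two counts.

\smallskip

Suppose that $S$ is an annulus, coming from conjugate branches of multiplicity $p$ with non-real slopes $a,\bar a$. By the Riemann--Hurwitz formula, $dx$ has $2p$ zeros. On $\partial S$ the function $dy/dx$ is close to $a$ or $\bar a$. So $dy-\lambda\,dx$ has $2p$ zeros as well.

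Along $S^+\cap\partial S$, the coordinate $x$ winds $p$ times around the origin, and $y$ is close to $ax$, say. The map $x\mapsto(\Im x,\Im ax)$ is a real linear isomorphism, so $V$ makes $p$ full turns. The tangent line of $D$ therefore takes every slope at least $2p$ times. All zeros of $dx$ and of $dy-\lambda\,dx$ are thus real and simple.

\smallskip

Now suppose that $S$ is a disc, coming from a real branch of multiplicity $p$. After a real linear change of coordinates which preserves the vertical lines, $S$ is close to $(u^p,u^{p+1})$ near its boundary $|u|=1$. The form $dx$ has $p-1$ zeros. The function $dy/dx$ maps $\partial S$ to a curve close to the circle of radius $(p+1)/p$. This curve meets $\R$ only in the slopes $\lambda_-<\lambda_+$ of the two ends of $S_\R$. So $dy-\lambda\,dx$ has $p$ zeros if $\lambda_-<\lambda<\lambda_+$, and $p-1$ zeros if $\lambda\notin[\lambda_-,\lambda_+]$.

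Along $S^+\cap\partial S$, the direction of $V$ is uniformly close to that of
\[
(\sin p\varphi,\ \sin(p+1)\varphi),\qquad 0<\varphi<\pi .
\]
The Wronskian of these two functions is
\[
\tfrac12\bigl(\sin(2p+1)\varphi-(2p+1)\sin\varphi\bigr)<0 .
\]
So the line they span turns clockwise, from slope $(p+1)/p$ to slope $-(p+1)/p$, and passes the vertical $p-1$ times. The tangent line of $D$ has the corresponding total turning from $\lambda_+$ to $\lambda_-$. It takes each slope between $\lambda_-$ and $\lambda_+$ at least $p$ times, and every other slope, including the vertical, at least $p-1$ times. Again all zeros are real and simple, provided $\lambda\neq\lambda_\pm$.

\smallskip

An inflection point is a real critical point of the slope, regarded as a map from $S$ to the Riemann sphere. Some nearby real slopes would then have non-real preimages, which we have excluded.
\end{proof}

By the counts in this proof, the tips cut $D$ into exactly $m$ arcs. Each arc is the graph of a function of $x$. We call it \emph{upper} if this function is strictly concave, and \emph{lower} if it is strictly convex. At every tip, the arm above is an upper arc and the arm below is a lower arc.

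Let $H=\{|x|\leq\varepsilon,\ \Im x\leq0\}$. All nodes and branch points of $C_t$ lie over the real axis. So the $m$ roots $y_1,\dots,y_m$ of $f_t(x,\cdot)$ are continuous functions on $H$, which are holomorphic and pairwise distinct in its interior.

\begin{lemma}\label{sheets}
On $[-\varepsilon,\varepsilon]$, each root $y_i$ is real over exactly one interval $I_i$, and its graph over $I_i$ is one of the $m$ arcs. If this arc is upper, then
\begin{equation}\label{signs}
\Im y_i<0\ \text{ to the left of } I_i,\qquad \Im y_i>0\ \text{ to the right of } I_i .
\end{equation}
If it is lower, the signs are reversed.
\end{lemma}

\begin{proof}
Suppose that one root carries two arcs, and is non-real in between. Over the interval in between, it defines a path in some half $S^+$ with both ends on $S_\R$. This path cuts a disc off $S^+$, and $\Im x$ vanishes on the boundary of that disc. This contradicts the maximum principle. Since there are $m$ roots and $m$ arcs, each root carries exactly one.

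At a cup $(x_0,y_0)$, the upper arm is $y_0+c\sqrt{x-x_0}+\cdots$ with $c>0$. At a cap it is $y_0+c\sqrt{x_0-x}+\cdots$ with $c>0$. Continuation through $H$ gives \eqref{signs}. The lower arm is the conjugate root beyond the tip.
\end{proof}

We call a root upper or lower according to its arc. This division can be read off from $C$ alone. Indeed, the upper roots are those which at $x=-\varepsilon$ either have negative imaginary part, or are real with $y''<0$. Let $n^+$ and $n^-$ be the numbers of upper and lower roots, and let $k$ and $l$ be the numbers of cups and caps. Then $2k$ and $2l$ count the non-real roots at $x=-\varepsilon$ and $x=\varepsilon$. So all four numbers depend only on $C$.

The difference of two Puiseux roots of $C$ has some order $\nu\geq1$ in $x$, because $x=0$ is not a tangent. This has a consequence that we use repeatedly.

\begin{description}
\item[rotation property] As $x$ runs from $-\varepsilon$ to $\varepsilon$ along the semicircle in $\partial H$ at unit angular speed, $y_i-y_j$ turns counterclockwise at an angular speed close to its order $\nu\geq1$.
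\end{description}

If $y_i-y_j$ has no real zero, it turns through the same total angle along the diameter $[-\varepsilon,\varepsilon]$, since it has no zero inside $H$.

\section{Separation of upper and lower arcs}

We want to pull the upper arcs away from the lower ones. The next lemma will ensure that no tangency occurs on the way.

\begin{lemma}\label{overlap}
Every cup lies to the left of every cap. If $y_i$ is an upper root and $y_j$ a lower root, then $y_i\geq y_j$ at some point of $I_i\cap I_j$.
\end{lemma}

\begin{proof}
Suppose that a cap at $x_1$ lies to the left of a cup at $x_0$. Let $y_i,y_{i'}$ be the upper and lower arms of the cap, and let $y_j,y_{j'}$ be the lower and upper arms of the cup. Put
\[
F=(y_i-y_j)(y_{i'}-y_{j'}).
\]
On $[x_1,x_0]$ the two factors are conjugate, so $F>0$. On the rest of the diameter, Lemma~\ref{sheets} places one factor in the open upper half plane and the other in the open lower half plane. Hence $F$ avoids $(-\infty,0]$ along the diameter, and turns through less than $2\pi$.

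By the rotation property, both factors must then have order one. Let $a_i$ be the slope of the tangent of $C$ belonging to $y_i$. We have $a_{i'}=\bar a_i$, since these two roots are conjugate at $x=\varepsilon$. Likewise $a_{j'}=\bar a_j$. So on the semicircle $F$ is close to $|a_i-a_j|^2x^2$. It is nearly positive at both ends and turns through nearly $2\pi$. But a path with such ends which avoids $(-\infty,0]$ turns through an angle close to $0$. This contradiction proves the first claim. In particular, all the intervals $I_i$ have a common interior point.

For the second claim, suppose that $y_i-y_j<0$ throughout $I_i\cap I_j$, and give this difference the argument $-\pi$ there. By Lemma~\ref{sheets}, its argument lies in $(-\pi,0)$ to the left of $I_i\cap I_j$, and in $(-2\pi,-\pi)$ to the right. So its total turning along the diameter is at most $0$, contrary to the rotation property.
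\end{proof}

Extend the ends of $D$ by their tangent rays. On either side, the difference of two real roots behaves like $|x|^\nu$ with $\nu\geq1$. So the rays diverge, no two on the same side are parallel, and they create no new crossings.

For $s\geq0$, define a curve $D_s$ as follows. Translate all upper arcs, with their rays, up by $s$. Translate all lower arcs, with their rays, down by $s$. Reconnect the two arms of each tip by a vertical segment. This is a family of $C^1$ immersions with $D_0=D$.

\begin{lemma}\label{separate}
No curve $D_s$ has a self-tangency. Consequently $D$ is related by triangle moves to a double diagram $D(c^+,c^-)$, whose boundary orders are those of the real roots of $C$ at $x=\pm\varepsilon$.
\end{lemma}

\begin{proof}
Two upper arcs move together and so remain transverse, as do two lower arcs. A vertical segment is transverse to all arcs other than its own arms, since the tips have distinct $x$-coordinates.

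Suppose that an upper arc $y_i+s$ is tangent to a lower arc $y_j-s$, where $s>0$. The function $y_i-y_j$, extended along the rays, is concave. At the point of tangency it has derivative $0$ and value $-2s$. It is therefore negative everywhere, which contradicts Lemma~\ref{overlap}.

As the rays are not parallel, all double points stay in a compact set while $s$ is bounded. We may now smooth the family and put it in general position without creating tangencies. Its only accidents are then triple points, and these are triangle moves.

For large $s$, the upper arcs lie above the lower arcs throughout the strip $|x|\leq\varepsilon$. The vertical segment of a cup enters the upper arcs from below, and crosses those that passed below the cup in $D$. The segment of a cap leaves them in the same way. All cups precede all caps, so we can bend these segments to the left and to the right, respectively. The upper part becomes a wiring diagram $c^+$. Its first $k$ strands on the left come from the cups, and its first $l$ strands on the right go to the caps. On both sides, strand $1$ belongs to the tip nearest to the middle.

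The lower part gives $c^-$ in the same way, and the vertical segments become nested U-turns. Outside the strip, an upper and a lower ray cross exactly if the upper one was below the lower one in $D$. Thus $D_s$ is a double diagram with the stated boundary orders.
\end{proof}

\section{The braids of the two halves}

The words $c^\pm$ depend on the morsification. We show that, as braids, they do so only through a simultaneous conjugation.

\begin{lemma}\label{braids}
There are positive braids $c_0^\pm\in B_{n^\pm}$, independent of the morsification and divisible by $\Delta_{n^\pm}$, such that
\begin{equation}\label{gauge}
c^+=\alpha^{-1}c_0^+\beta,\qquad c^-=\bar\alpha^{-1}c_0^-\bar\beta
\end{equation}
for some $\alpha\in B_k$ and $\beta\in B_l$.
\end{lemma}

\begin{proof}
Consider the motion of the upper roots along a path in $H$ from $-\varepsilon$ to $\varepsilon$. Its homotopy class does not depend on the path, as long as the path avoids the $x$-coordinates of the nodes. We count counterclockwise crossings as positive, and order the roots by the projection
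\[
\eta\Re y+\Im y\quad\text{at the start},\qquad \eta\Re y-\Im y\quad\text{at the end}.
\]
In between, the projection turns through $\Re y$. Here $\eta>0$ is very small, so at both ends the non-real upper roots come first, by \eqref{signs}, and they are ordered by their imaginary parts. If two of these imaginary parts coincide for $C$, we separate them once and for all by a small perturbation of the end configuration, moving the conjugate roots symmetrically.

Let $c_0^+$ be the resulting braid. Define $c_0^-$ by the same rule from the negatives $-y_j$ of the lower roots, which also satisfy \eqref{signs}.

\smallskip

We first take the path along the semicircle. There $C_t$ is close to $C$, so $c_0^\pm$ do not depend on the morsification. The turning of the projection amounts to an additional counterclockwise rotation through nearly $\pi$. By the rotation property, every difference of two roots then turns at a speed of at least nearly $2$. After we remove a rigid half turn, all differences still turn counterclockwise, and such a motion traces a positive braid. Hence $c_0^\pm$ is a half twist times a positive braid.

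\smallskip

Next we take the path along the diameter, passing just below the nodes. The $k$ non-real upper roots move in the lower half plane and land on the real axis one by one, at the cups. Later, $l$ roots take off into the upper half plane, at the caps. By Lemma~\ref{overlap}, none takes off before the last has landed. All braiding among non-real roots can therefore be pushed to the two ends. So the motion is homotopic to the composition of three motions:
\begin{enumerate}
\item[(i)] a braid $\alpha\in B_k$ of the non-real roots in the lower half plane;
\item[(ii)] a standard motion. Here the non-real roots land in the order of their heights, each moving first horizontally and then vertically. The real roots cross at the nodes. The roots that take off do so in the time-reversed manner, the first going highest;
\item[(iii)] a braid $\beta^{-1}\in B_l$ of the non-real roots in the upper half plane.
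\end{enumerate}

In (ii), turn the projection at a moment when all roots are real, which causes no crossing. A node of two upper arcs gives one counterclockwise crossing. A root that lands at a cup crosses exactly the real upper roots with smaller value, each counterclockwise. So does a root that takes off at a cap. These are the crossings of the wiring diagram in the proof of Lemma~\ref{separate}. Thus (ii) is the braid $c^+$, and $c_0^+=\alpha c^+\beta^{-1}$.

Over the real axis, the non-real lower roots are the conjugates of the non-real upper roots. Their negatives are thus obtained from the latter by the reflection $y\mapsto-\bar y$, and we use the reflected homotopy for them. The reflection preserves heights and reverses all crossings. It follows that $c_0^-=\bar\alpha c^-\bar\beta^{-1}$.
\end{proof}

\section{Conclusion}

It remains to remove $\alpha$ and $\beta$ from \eqref{gauge} by elementary conjugations, without leaving the positive braids. This is where the half twists are needed, as in Orevkov's observation in \cite[Section~6]{BL}.

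We recall some standard facts of Garside theory \cite{Gar,EM,DDGKM}. Write $g\preceq h$ if $g^{-1}h$ is positive. This order makes $B_n$ a lattice. It is preserved by left multiplication and reversed by $g\mapsto\bar g$. The subgroup $B_k$ is a sublattice with the same order, and $\Delta_k^N\wedge\Delta_n^j=\Delta_k^j$ for $N\geq j\geq0$. Every $g\in B_k$ satisfies $g\preceq\Delta_k^N$ for large $N$. This gives the first of the following identities, and the second is its mirror image:
\begin{equation}\label{parabolic}
g\wedge\Delta_n^j=g\wedge\Delta_k^j,\qquad g\vee\Delta_n^{-j}=g\vee\Delta_k^{-j}\qquad(g\in B_k,\ j\geq0).
\end{equation}
Finally, conjugation by $\Delta_n$ preserves positivity. So $\Delta_n\preceq a$ implies $\Delta_n^{j+1}\preceq a\Delta_n^j$ for all integers $j$.

Put $a=c_0^+$ and $b=\rev(c_0^-)$. The two braids in \eqref{gauge} are positive exactly if
\begin{equation}\label{admissible}
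\alpha\preceq a\beta\ \text{ in } B_{n^+}\qquad\text{and}\qquad\beta\preceq b\alpha\ \text{ in } B_{n^-}.
\end{equation}
Indeed, $\rev(\bar\alpha^{-1}c_0^-\bar\beta)=\beta^{-1}b\alpha$. We call a pair $(\alpha,\beta)\in B_k\times B_l$ \emph{admissible} if it satisfies \eqref{admissible}. Two admissible pairs are \emph{adjacent} if one arises from the other on multiplying $\alpha$ or $\beta$ on the right by a generator. Their double diagrams then differ by an elementary conjugation, up to braid relations.

\begin{lemma}\label{connect}
Every admissible pair is joined to $(1,1)$ by a chain of adjacent admissible pairs.
\end{lemma}

\begin{proof}
For $j\geq0$ put $\alpha_j=\alpha\vee\Delta_k^{-j}$ and $\beta_j=\beta\vee\Delta_l^{-j}$. With $\Delta=\Delta_{n^+}$, we obtain from \eqref{parabolic} and \eqref{admissible}
\[
a\beta_{j+1}=a\beta\vee a\Delta^{-j-1}\ \succeq\ \alpha\vee\Delta^{-j}=\alpha_j .
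\]
In the same way $b\alpha_{j+1}\succeq\beta_j$. Hence every pair $(\alpha',\beta')$ with
\[
\alpha_{j+1}\preceq\alpha'\preceq\alpha_j,\qquad\beta_{j+1}\preceq\beta'\preceq\beta_j
\]
is admissible. We can therefore pass from $(\alpha_{j+1},\beta_{j+1})$ to $(\alpha_j,\beta_j)$ one generator at a time. For large $j$ we have $(\alpha_j,\beta_j)=(\alpha,\beta)$, while $\alpha_0$ and $\beta_0$ are positive.

So we may assume that $\alpha$ and $\beta$ are positive. Now put $\alpha^{(j)}=\alpha\wedge\Delta_k^j$ and $\beta^{(j)}=\beta\wedge\Delta_l^j$. Then
\[
a\beta^{(j)}=a\beta\wedge a\Delta^j\ \succeq\ \alpha\wedge\Delta^{j+1}=\alpha^{(j+1)},
\]
and likewise $b\alpha^{(j)}\succeq\beta^{(j+1)}$. As before, all pairs between $(\alpha^{(j)},\beta^{(j)})$ and $(\alpha^{(j+1)},\beta^{(j+1)})$ are admissible. These lead from $(\alpha,\beta)$, for large $j$, down to $(1,1)$ for $j=0$.
\end{proof}

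\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{separate}, \ref{braids} and~\ref{connect}, the divide of any real morsification of $C$ is related by triangle moves to $D(c_0^+,c_0^-)$. This diagram does not depend on the morsification, which proves (1).

For (2), put $n=n^+$. Since $c_0^+$ is divisible by $\Delta_n$, it has a positive word beginning with the permutation braid
\[
(\s_k\cdots\s_{n-1})(\s_{k-1}\cdots\s_{n-1})\cdots(\s_1\cdots\s_{n-1}).
\]
In other words, the upper arms of the cups, starting with the outermost one, rise in turn to the top of the diagram. In the same way, $c_0^-$ has a positive word at whose end the lower arms of the caps come in turn from the bottom of the diagram. We draw all crossings of $c_0^+$ to the left of those of $c_0^-$.

Draw the cups one after another, from the outermost to the innermost, each directly followed by the crossings of its rising arm. A planar isotopy slides the tip of the first cup along this arm, past these crossings. The cup now lies above all other strands, and it is the lower arm that crosses them on its way down. Repeat this for the remaining cups in order. A cup lying above all other strands can be pulled to the far left of the diagram. So in the end, the $k$ cups are U-turns between neighbouring strands, to the left of all nodes.

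The same procedure moves the caps to the bottom and then to the far right. It uses only crossings of $c_0^-$, so the two procedures do not interfere. The result is a scannable divide on $n^++n^-=m$ strands.
\end{proof}

\end{document}
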